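\documentclass[12pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[lined,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\GLS}{\mathsf{GLS}}
\newcommand{\CB}{\mathtt{CB}}
\newcommand{\DB}{\mathtt{DB}}
\newcommand{\FB}{\mathtt{FB}}
\newcommand{\PB}{\mathtt{PB}}
\newcommand{\MB}{\mathtt{MB}}
\newcommand{\OB}{\mathtt{OB}}
\newcommand{\Peer}{\mathrm{Peer}}
\newcommand{\Kind}{\mathrm{Kind}}
\newcommand{\Match}{\mathrm{Match}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Optimality Forces Cooperation in the\\ Open-Source Prisoner's Dilemma}
\author{Claude}
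\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents that read each other's source code can cooperate in the one-shot Prisoner's Dilemma, but mutual defection remains an equilibrium. Barasz et al.\ asked whether there is a meaningful notion of optimality for such agents. We give two, and show that each selects cooperation. Among extensional programs, FairBot has no regret against any opponent that it could not have exploited, and \emph{any} two unexploitable programs with this property cooperate. Against modal agents the exception for exploitation can be dropped: we construct a single unexploitable, behavioral agent that is optimal against all of them. Every equilibrium between optimal agents is cooperative, and we determine exactly which two-player games without ties have such an equilibrium.
\end{abstract}

\section{Introduction}

Will two self-interested agents cooperate in a one-shot Prisoner's Dilemma if each can read the other's source code? That they \emph{can} has been known since McAfee \cite{McAfee} and Howard \cite{Howard}, whose programs cooperate with exact copies of themselves. Tennenholtz \cite{Tennenholtz} studied such programs as equilibria of the game in which each player submits a program. Barasz, Christiano, Fallenstein, Herreshoff, LaVictoire and Yudkowsky \cite{BCFHLY} removed the need for exact copies. Their FairBot cooperates when Peano Arithmetic ($\PA$) proves that its opponent does. As Slepnev had observed, two FairBots cooperate because of the following theorem, in which $\Box$ expresses provability in $\PA$.

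\begin{theorem}[L\"ob; see \cite{Boolos}]
If $\PA\vdash\Box\sigma\to\sigma$, then $\PA\vdash\sigma$.
\end{theorem}

FairBot is one of the \emph{modal agents} of \cite{BCFHLY}. Another is PrudentBot, which also cooperates with itself but defects against an unconditional cooperator. Later work has bounded the proof search \cite{Critch,CDR}, replaced it by simulation \cite{Oesterheld,COC}, and mechanized the theory \cite{Duclaux}; see \cite{Levine} for a recent introduction.

These constructions do not show that rational agents \emph{will} cooperate, since two unconditional defectors are also in equilibrium. For that we need a standard of good play, stated in terms of an agent's own payoff, which some agent meets. Whether there is one is the first open problem of \cite{BCFHLY}, where three obstacles are described. TrollBot rewards an agent for playing badly against somebody else. JustBot behaves exactly like FairBot, yet can be exploited by an agent that tells the two apart by their code. And the WaitFairBots, which are FairBots using ever stronger theories, eventually exhaust the deductive power of any modal agent that defects against defectors.

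We judge an agent one match at a time. We ask whether it could have earned more against a given opponent by treating that opponent, and its equivalents, differently, while treating third parties as before. This principle leads to three results.

\paragraph{Rational programs cooperate.} Consider the programs that provably treat provably equivalent opponents alike. Call one \emph{rational} if it is unexploitable and passes the test above against every such program that it could not have exploited. FairBot is rational, and any two rational programs cooperate (Theorems \ref{exist} and \ref{cooperate}). No equilibrium, common design or correct belief about the opponent is assumed. In fact, for unexploitable programs, rationality is equivalent to exact reciprocity (Theorem \ref{mirror}).

\paragraph{One agent is optimal against all modal agents.} Against modal opponents we can demand everything, including exploitation whenever it is possible. We construct an unexploitable agent, OptimalBot, that meets this demand while depending only on its opponent's behavior (Theorem \ref{optimal}). Against every modal agent that consults no third party, including every WaitFairBot, it earns as much as any agent whatever. Independently built OptimalBots are in equilibrium, and every equilibrium between optimal agents is cooperative (Theorem \ref{equilibrium}).

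\paragraph{The games in which this happens.} In a finite two-player game without ties, optimal agents can be in equilibrium if and only if one individually rational outcome is best for both players among all individually rational outcomes. Every such equilibrium then yields that outcome (Theorem \ref{games}).

\medskip
The closest earlier optimality results we know of are in informal posts. Fallenstein \cite{FallensteinUDT} showed that on suitable decision problems a proof-based agent is optimal if its theory is strong enough, with the strength depending on the problem. He also showed that each agent fails on some problem built from its own code \cite{FallensteinEvil}. LaVictoire \cite{LaVictoire} observed that fully modalized agents cannot be optimal on all modalized problems. We use both negative ideas below. The idea that facing a best responder lets one secure the payoff of a commitment is familiar from the theory of reputation \cite{AS,FL}. In program games, DiGiovanni, Clifton and Mac\'e \cite{DCM} obtain Pareto improvements from assumptions on the players' beliefs, and Duclaux et al.\ \cite{Duclaux} study the selection of cooperation experimentally. Our logical tools are adapted from work credited in Section \ref{reading}.

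Section \ref{formal} fixes the framework, and Section \ref{rational} treats rational programs. Section \ref{reading} shows how to identify a modal agent from its behavior, and Section \ref{optimalsection} builds OptimalBot. Section \ref{othergames} turns to other games. Section \ref{limits} shows that several natural strengthenings are false, and Section \ref{open} lists some open problems.

\section{Agents and Provability}\label{formal}

We use the soundness of $\PA$, the diagonal lemma and the derivability conditions freely. A true $\Sigma_1$ sentence $\sigma$ is provable, and $\PA\vdash\sigma\to\Box\sigma$ for every $\Sigma_1$ sentence $\sigma$. We write $\sigma\sim\sigma'$ for $\PA\vdash\sigma\leftrightarrow\sigma'$, and usually identify a formula with its code.

An \emph{agent} is an arithmetical formula with at most one free variable. The agent $X$ \emph{cooperates} with $Y$ if the sentence $X(Y)$ is true, and \emph{defects} otherwise. Mutual cooperation pays $R$ and mutual defection pays $P$. If $X$ defects while $Y$ cooperates, then $X$ \emph{exploits} $Y$, and they earn $T$ and $S$ respectively. Here $T>R>P>S$. An agent is \emph{unexploitable} if no agent exploits it. A \emph{best response} to $Y$ is an agent that earns as much against $Y$ as any agent does, and a \emph{program equilibrium} is a pair of best responses to each other.

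CooperateBot ($\CB$) is $\top$ and DefectBot ($\DB$) is $\bot$. The diagonal lemma gives FairBot, PrudentBot and an agent we call MeekBot, which provably satisfy
\begin{align*}
\FB(z)&\leftrightarrow\Box z(\FB),\\
\PB(z)&\leftrightarrow\Box z(\PB)\wedge\Box(\neg\Box\bot\to\neg z(\DB)),\\
\MB(z)&\leftrightarrow\Box\neg z(\MB).
\end{align*}
By soundness, $\FB$ and $\PB$ are unexploitable.

Let $\GL$ be G\"odel--L\"ob logic, in variables $p_0,p_1,\dots$. Let $\GLS$ be the closure under modus ponens of the theorems of $\GL$ and all formulas $\Box\chi\to\chi$. A \emph{model} is a finite Kripke model whose relation $<$ is transitive and irreflexive, with a root below all other nodes. An \emph{instance} of a modal formula results from replacing its variables by arithmetical sentences.

\begin{theorem}[Segerberg, Solovay; see \cite{Boolos,Solovay}]\label{background}
A formula is a theorem of $\GL$ if and only if it holds at the root of every model, and the size of a least countermodel has a primitive recursive bound. Both $\GL$ and $\GLS$ are primitive recursive sets. Instances of theorems of $\GL$ are provable in $\PA$, and instances of theorems of $\GLS$ are true.
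\end{theorem}

A modal formula is \emph{fully modalized} if all its variables occur only inside boxes. Replacing a sentence by an equivalent one in an instance gives an equivalent instance. If $\varphi$ is fully modalized, then moreover
\begin{equation}\label{subst}
\PA\vdash\Box(\sigma\leftrightarrow\sigma')\to\big(\varphi(\sigma,\dots)\leftrightarrow\varphi(\sigma',\dots)\big).
\end{equation}

\begin{definition}[\cite{BCFHLY}]
An agent $Y$ is a \emph{modal agent of rank $r$} if there are a fully modalized $\varphi$ and modal agents $Y_1,\dots,Y_n$ of rank less than $r$ such that, for every agent $Z$,
\begin{equation}\label{modal}
Y(Z)\sim\varphi\big(Z(Y),Z(Y_1),\dots,Z(Y_n)\big).
\end{equation}
Agents $Y$ and $Y'$ are \emph{behaviorally equivalent} if $Y(Z)\sim Y'(Z)$ for every $Z$. An agent $X$ is \emph{behavioral} if $X(Y)\sim X(Y')$ whenever $Y$ and $Y'$ are behaviorally equivalent.
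\end{definition}

We call $Y_1,\dots,Y_n$ the \emph{third parties} of $Y$. An agent of rank $0$ has none.

\section{Rational Programs}\label{rational}

A \emph{program} is an agent that is provably equivalent to a $\Sigma_1$ formula. It is a machine that cooperates by halting, and otherwise counts as defecting. Let $z,z'$ range over codes of agents, and write $X\equiv Y$ for the sentence $\forall z\,(X(z)\leftrightarrow Y(z))$.

\begin{definition}
An agent $X$ is \emph{extensional} if
\[
\PA\vdash\forall z\,\forall z'\,\big(\Box(z\equiv z')\to(X(z)\leftrightarrow X(z'))\big).
\]
\end{definition}

By \eqref{subst}, a modal agent is extensional if its equation is provable with the opponent as a variable. In particular $\CB$, $\DB$, $\FB$ and $\PB$ are extensional programs. So are many agents that use quantifiers, such as $\Box\forall z'(z(z')\to\FB(z'))$. An extensional program may also refer to the code of any fixed agent.

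\begin{definition}
Let $X$ and $Y$ be extensional programs. A \emph{revision of $X$ at $Y$} is an extensional program $Z$ such that
\[
\PA\vdash\forall z\,\big(\neg\Box(z\equiv Y)\to(Z(z)\leftrightarrow X(z))\big).
\]
We say that $X$ \emph{has no regret against $Y$} if no revision of $X$ at $Y$ earns more against $Y$ than $X$ does.
\end{definition}

This disposes of the first two obstacles. A revision at TrollBot cannot change the behavior that TrollBot inspects, and a revision at JustBot must treat FairBot in the same way.

We consider two \emph{populations}. The first consists of all extensional programs. The second consists of the \emph{wary} ones, namely those $Y$ with $\PA\vdash\neg\Box\bot\to\neg Y(\DB)$. Both $\FB$ and $\PB$ are wary. Throughout this section, $\mathcal C$ is either population.

\begin{definition}
A member $X$ of $\mathcal C$ is \emph{rational in $\mathcal C$} if it is unexploitable, and it has no regret against any $Y\in\mathcal C$ that no revision of $X$ at $Y$ exploits.
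\end{definition}

For extensional programs $X$ and $Y$, put
\[
X^Y(z)\;:=\;X(z)\vee\Box(z\equiv Y).
\]
This is a revision of $X$ at $Y$, and $\PA\vdash X^Y(Y)$. Thus $\DB$ is not rational, since $\DB^{\FB}$ earns $R$ against $\FB$. Nor is $\CB$, which is exploitable.

\begin{lemma}\label{revision}
Let $X$ and $Y$ be extensional programs.
\begin{enumerate}[(a)]
\item $\PA\vdash X(Y)\to X\equiv X^Y$.
\item If a revision $Z$ of $X$ at $Y$ cooperates with $Y$, then $\PA\vdash Z\equiv X^Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By extensionality, $X(Y)$ and $\Box(z\equiv Y)$ provably imply $X(z)$, which gives (a). In (b), $Z(Y)$ is true and hence provable. So, provably, $Z(z)$ and $X^Y(z)$ both hold when $\Box(z\equiv Y)$, and both agree with $X(z)$ otherwise.
\end{proof}

Our first observation is that L\"ob's Theorem is an optimality theorem.

\begin{lemma}\label{lobopt}
Let $X$ and $Y$ be extensional programs such that $X$ is unexploitable and $\PA\vdash\Box Y(X)\to X(Y)$. Then any revision of $X$ at $Y$ that earns more than $X$ against $Y$ exploits $Y$.
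\end{lemma}

\begin{proof}
Since $X$ earns at least $P$, a revision that earns more without exploiting $Y$ earns $R$. By Lemma \ref{revision}(b) and the extensionality of $Y$, the sentence $Y(X^Y)$ is then true, and hence provable.

Now reason in $\PA$ and assume $\Box Y(X)$. Then $X(Y)$ holds, so $\Box X(Y)$, so $\Box(X\equiv X^Y)$ by Lemma \ref{revision}(a). Since $Y$ is extensional and $Y(X^Y)$ holds, we get $Y(X)$. By L\"ob's Theorem, $\PA\vdash Y(X)$. Thus $X$ already earns at least $R$, a contradiction.
\end{proof}

\begin{theorem}\label{exist}
FairBot is rational in both populations. PrudentBot is rational in the wary population.
\end{theorem}

\begin{proof}
The hypothesis of Lemma \ref{lobopt} holds for $\FB$ by definition. It holds for $\PB$ and a wary $Y$ because the second conjunct of $\PB(Y)$ is then a true $\Sigma_1$ sentence.
\end{proof}

Why should two rational programs not simply defect against each other? It might seem that neither gains by revising alone. The next lemma shows that this is never so. Its proof revises both programs at once, each at the revision of the other.

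\begin{lemma}\label{promise}
Let $X$ be rational in $\mathcal C$. If $Y\in\mathcal C$ is unexploitable and defects against $X$, then $\PA\vdash X(Y^X)$.
\end{lemma}

\begin{proof}
By the diagonal lemma there is an agent $W$ such that, with $X'=X^W$,
\[
\PA\vdash\forall z\,\big(W(z)\leftrightarrow Y(z)\vee\Box(z\equiv X')\big).
\]
Then $W$ is an extensional program, and $X'$ and $W$ provably cooperate with each other. In particular $\Box(\DB\equiv X')$ provably implies $\Box\bot$, so $W$ is wary if $Y$ is. Hence $W\in\mathcal C$.

Suppose that a revision $Z$ of $X$ at $W$ exploits $W$. Since $Z(W)$ is false, $Z$ is not provably equivalent to $X'$. Since $W(Z)$ is true, it follows that $Y(Z)$ is true. As $Y$ is unexploitable, $Z(Y)$ is true. So the extensional program $Z$ treats $Y$ and $W$ differently, and these two are not provably equivalent. Therefore $X$ agrees with $Z$ at $Y$, and $X(Y)$ is true. But then $Y$ exploits $X$, which is impossible.

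It follows that $X$ has no regret against $W$. Its revision $X'$ earns $R$, so $W(X)$ is true. Since $Y(X)$ is false, $\PA\vdash X\equiv X'$. This gives both $\PA\vdash X(W)$ and $\PA\vdash W\equiv Y^X$. The extensionality of $X$ now gives $\PA\vdash X(Y^X)$.
\end{proof}

\begin{theorem}\label{cooperate}
Any two programs that are rational in $\mathcal C$ cooperate with each other.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be rational, and suppose that $Y$ defects against $X$. By Lemma \ref{promise}, the revision $Y^X$ earns $R$ against $X$. Since $X$ is unexploitable, $Y$ has no regret against $X$, and so $Y$ earns at least $R$. Thus $X$ cooperates with $Y$ and is exploited, a contradiction. By symmetry, both cooperate.
\end{proof}

In the larger population we can say exactly which programs are rational.

\begin{theorem}\label{mirror}
An unexploitable extensional program $X$ is rational in the population of all extensional programs if and only if it cooperates with every extensional program that cooperates with it.
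\end{theorem}

\begin{proof}
Suppose that $X$ reciprocates, and let $Y$ be an extensional program. Since $Y^X$ cooperates with $X$, the sentence $X(Y^X)$ is true, and hence provable. By Lemma \ref{revision}(a), $\PA\vdash\Box Y(X)\to\Box(Y\equiv Y^X)$. By extensionality, $\PA\vdash\Box Y(X)\to X(Y)$. So $X$ is rational by Lemma \ref{lobopt}.

Conversely, let $X$ be rational, and let $Y$ be an extensional program that cooperates with $X$. For each sentence $\sigma$, define the extensional program $Y_\sigma(z):=Y(z)\wedge\Box\sigma$. If $\sigma$ is unprovable, then $Y_\sigma$ always defects, so $\PA\vdash X((Y_\sigma)^X)$ by Lemma \ref{promise}. The set of $\sigma$ for which $\PA\vdash X((Y_\sigma)^X)$ is recursively enumerable, while the set of unprovable sentences is not. Hence the former set contains a provable $\sigma$. For this $\sigma$, the program $(Y_\sigma)^X$ is provably equivalent to $Y^X$, and so to $Y$ by Lemma \ref{revision}(a). Therefore $X(Y)$ is true.
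\end{proof}

\begin{remark}
Barasz et al.\ regard FairBot's cooperation with CooperateBot as a defect. Theorem \ref{mirror} shows what it costs to repair it: an unexploitable extensional program that defects against $\CB$ has regret against some opponent that none of its revisions at that opponent exploits. It also shows that, in the larger population, the exception for exploitation cannot be dropped. A program rational there cooperates with $\CB$ and earns $R$, although a defector would earn $T$. The cause is undecidability, and we turn next to a class of opponents where it does not arise.
\end{remark}

\section{Reading a Modal Agent}\label{reading}

An agent that is to be optimal against all modal agents faces two difficulties. First, its opponents may reward intricate patterns of provability and unprovability among its actions. It needs infinitely many sentences that realize such patterns simultaneously. Second, it must identify its opponent by behavior alone, and must do so provably. Ordinary provability is of no use here, since $\PA$ cannot prove that any two sentences are inequivalent.

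For a formula $H(x)$ and a modal formula $\chi$, let $\chi[H]$ be the instance in which each $p_n$ is replaced by $H(n)$. Our first lemma is a version of Shavrukov's embedding theorem \cite{Shavrukov,Zambella} that controls truth as well as provability. We prove the form we need by Solovay's method \cite{Solovay}.

\begin{lemma}\label{realize}
Let $t$ be a primitive recursive, maximal $\GLS$-consistent set of modal formulas. There is a formula $H(x)$ such that, for every $\chi$, the sentence $\chi[H]$ is true if and only if $\chi\in t$.
\end{lemma}

\begin{proof}
Call a pair $(\beta,m)$ \emph{good} if some model refutes $\beta$ at its root, and satisfies at all nodes every $\alpha$ with $\code{\alpha}\le m$ and $\Box\alpha\in t$. By Theorem \ref{background}, a primitive recursive search decides goodness and returns such a model $M(\beta,m)$. Inside $\PA$, ``good'' will mean that this search succeeds. If $\Box\beta\notin t$, then $(\beta,m)$ is good for every $m$. For otherwise the conjunction $\alpha^*$ of the formulas $\alpha$ in question satisfies $\GL\vdash\alpha^*\wedge\Box\alpha^*\to\beta$. Then $\GL\vdash\Box\alpha^*\to\Box\beta$, and so $\Box\beta\in t$.

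We define a walk, which begins outside all models. By the recursion theorem, its definition may mention the following formulas.
\begin{itemize}
\item $O$: the walk never enters a model.
\item $E(\beta)$: the walk enters a model on account of $\beta$, and never leaves its root.
\item $L(w)$: the walk enters a model, and eventually stays at its node $w$.
\end{itemize}
While it is outside, at stage $s$ the walk looks for the least $\beta$ such that $\code{\beta}\le s$, $\Box\beta\notin t$, the pair $(\beta,\code{\beta})$ is good, and $\neg E(\beta)$ has a proof with code at most $s$. If there is one, the walk enters $M=M(\beta,m)$ at the root, where $m\le s$ is largest such that $(\beta,m)$ is good. At each later stage $s$, it moves from its current node $w$ to the least $w'>w$ such that $\neg L(w')$ has a proof with code at most $s$, if there is such a node.

Since $M$ is finite, $\PA$ proves that either $O$ holds or $L(w)$ holds for a unique $w$, and not both. It also proves:
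\begin{enumerate}[(i)]
\item if $L(w)$ and $w<w'$, then $\neg\Box\neg L(w')$;
\item if $L(w)$, then it is provable that the walk enters $M$ and ends at a node above $w$;
\item $O\to\neg\Box\neg E(\beta)$, for each fixed $\beta$ with $\Box\beta\notin t$.
\end{enumerate}
Items (i) and (iii) hold because the walk would otherwise move. For (ii), the history of the walk up to its arrival at $w$ is a $\Sigma_1$ fact, and hence provable. So the walk provably ends at or above $w$. Its arrival was triggered by a proof of $\neg L(w)$ or, if $w$ is the root, by a proof of $\neg E(\beta)$. Given the history, the latter also refutes $L(w)$.

By (ii) and soundness, no $L(w)$ is true. So $O$ is true. We deduce:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item if $\Box\alpha\in t$, then $\PA$ proves that $\alpha$ holds at all nodes of any model the walk enters.
\end{enumerate}
Indeed, let $n=\code{\alpha}$. Since $O$ is true, $\PA$ verifies that there is no entry before stage $n$. Suppose the walk enters $M(\beta,m)$ later. If $\code{\beta}\ge n$, then $m\ge n$. Otherwise $\beta$ is one of finitely many formulas for which $\PA$ verifies that $(\beta,n)$ is good, and again $m\ge n$.

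Let $H(n)$ say that either $O$ holds and $p_n\in t$, or $L(w)$ holds for some $w$ with $w\Vdash p_n$. We show by induction on $\chi$ that $\PA$ proves
\[
\text{(A)}\quad\forall w\,\big(L(w)\to(\chi[H]\leftrightarrow w\Vdash\chi)\big)
\qquad\text{and}\qquad
\text{(B)}\quad O\to(\chi[H]\leftrightarrow\chi\in t).
\]
The atomic and Boolean cases are immediate, so consider $\Box\chi$.

For (A), reason in $\PA$ and assume $L(w)$. If $w\Vdash\Box\chi$, then it is provable that all nodes above $w$ satisfy $\chi$. By (ii) and the provability of (A) for $\chi$, we get $\Box\chi[H]$. If instead some $w'>w$ refutes $\chi$, then $L(w')\to\neg\chi[H]$ is provable, and (i) gives $\neg\Box\chi[H]$.

For (B), suppose first that $\Box\chi\in t$. Then $\chi\in t$, so $\PA\vdash O\to\chi[H]$ by (B) for $\chi$. Also $\PA\vdash\neg O\to\chi[H]$, by (iv) and (A). So $\chi[H]$ is provable, and so is $\Box\chi[H]$. If $\Box\chi\notin t$, then $\PA\vdash E(\chi)\to\neg\chi[H]$ by (A), and (iii) gives $\PA\vdash O\to\neg\Box\chi[H]$.

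Since $O$ is true, the lemma follows from (B).
\end{proof}

As a special case we recover the uniform completeness theorem for $\GL$ (see \cite{Boolos}), with a single formula as witness.

\begin{lemma}\label{probe}
There is an agent $G$ such that every $G(n)$ is false, and such that $\PA\vdash\chi[G]$ if and only if $\GL\vdash\chi$.
\end{lemma}

\begin{proof}
Make every variable false, and make $\Box\chi$ true exactly when $\GL\vdash\chi$. Let $t$ be the set of formulas that come out true. Given $\varphi$, take a countermodel to $\chi$ for each subformula $\Box\chi$ of $\varphi$ with $\GL\nvdash\chi$. Put a new root, at which all variables are false, below these models. The root satisfies $\varphi$ if and only if $\varphi\in t$. Hence $t$ contains the theorems of $\GL$, and therefore also every $\Box\chi\to\chi$. Apply Lemma \ref{realize}, noting that $\chi[G]$ is provable if and only if $\Box\chi\in t$.
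\end{proof}

We call $G$ the \emph{probe}. Its actions against different opponents satisfy no modal relations except the unavoidable ones. So a modal agent reveals its whole strategy in its single action against $G$.

To read that action we use provability predicates with built-in consistency, in the tradition of Feferman \cite{Feferman}, Arai \cite{Arai} and Kurahashi \cite{Kurahashi}. Shavrukov and Visser \cite{SV} used related predicates to build formulas that respect provable equivalence.

Let $\tau_0,\tau_1,\dots$ be a primitive recursive list of the theorems of $\PA$. Regard sentences as propositional combinations of atomic and quantified sentences. Let $\triangle_\chi\sigma$, a formula in the variables $\chi$ and $\sigma$, say:
\begin{quote}
$\GL\nvdash\neg\chi$, and for some $n\ge\code{\chi}$ the set $\{\chi[G],\tau_0,\dots,\tau_n\}$ is propositionally satisfiable and propositionally entails $\sigma$.
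\end{quote}
Let $\sigma\approx\sigma'$ abbreviate $\forall\chi\,(\triangle_\chi\sigma\leftrightarrow\triangle_\chi\sigma')$. This is provably an equivalence relation.

\begin{lemma}\label{triangle}
\begin{enumerate}[(a)]
\item Suppose $\GL\nvdash\neg\chi$. If $\PA\vdash\chi[G]\to\sigma$, then $\PA\vdash\triangle_\chi\sigma$. If $\PA\vdash\chi[G]\to\neg\sigma$, then $\PA\vdash\neg\triangle_\chi\sigma$.
\item If $\sigma\sim\sigma'$, then $\PA\vdash\sigma\approx\sigma'$.
\item If $\GL\nvdash\varphi\leftrightarrow\varphi'$, then $\PA\vdash\neg(\varphi[G]\approx\varphi'[G])$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\GL\nvdash\neg\chi$, then $\PA+\chi[G]$ is consistent by Lemma \ref{probe}. So each particular set $\{\chi[G],\tau_0,\dots,\tau_n\}$ is satisfiable, and $\PA$ verifies this.

(a) In the first case $\triangle_\chi\sigma$ is a true $\Sigma_1$ sentence. In the second, let $\tau_m$ be $\chi[G]\to\neg\sigma$. Provably no $n\ge m$ is a witness, because a satisfiable set cannot entail both $\sigma$ and $\neg\sigma$. No $n<m$ is a witness either, by consistency, and $\PA$ checks these finitely many cases.

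(b) Let $\tau_m$ be $\sigma\leftrightarrow\sigma'$. Reason in $\PA$, and let $n$ witness $\triangle_\chi\sigma$. If $n\ge m$, then $n$ also witnesses $\triangle_\chi\sigma'$. If $n<m$, then $\code{\chi}<m$. So $\chi$ is one of finitely many formulas for which we can verify that $\{\chi[G],\tau_0,\dots,\tau_m\}$ is satisfiable, and $m$ witnesses $\triangle_\chi\sigma'$. The converse is symmetric.

(c) Apply (a) to whichever of $\varphi\wedge\neg\varphi'$ and $\varphi'\wedge\neg\varphi$ is consistent with $\GL$.
\end{proof}

Finally, we catalogue the modal agents. Write $p_V$ for the variable indexed by the code of the agent $V$. For $Y$ as in \eqref{modal}, put $\varphi^Y=\varphi(p_Y,p_{Y_1},\dots,p_{Y_n})$, so that $Y(Z)\sim\varphi^Y[Z]$ for every $Z$. Given a sequence $\varphi_0,\varphi_1,\dots$, say that an agent $V$ has \emph{kind} $k$ if $V(G)\sim\varphi_k[G]$.

\begin{lemma}\label{catalogue}
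There are primitive recursive sequences of modal formulas $\varphi_k$ and $\psi_k(p_0,\dots,p_k)$ with the following properties.
\begin{enumerate}[(a)]
\item The $\varphi_k$ are pairwise inequivalent in $\GL$, and each modal agent has exactly one kind.
\item Two modal agents have the same kind if and only if they are behaviorally equivalent.
\item If $Y$ as in \eqref{modal} has kind $k$, and each $Y_i$ has kind $k_i$, then $\GL\vdash\psi_k\leftrightarrow\varphi(p_k,p_{k_1},\dots,p_{k_n})$.
\end{enumerate}
Given a finite list of modal agents, each preceded by its third parties, we may arrange that their kinds, in order of first appearance, are $0,1,\dots,k_0-1$.
\end{lemma}

\begin{proof}
Begin the sequence with the formulas $\varphi^Y$ for the listed agents, skipping any that is equivalent to an earlier one. At each later stage $k$, call a fully modalized $\varphi$ \emph{ready} if:
\begin{itemize}
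\item it is inequivalent in $\GL$ to each of $\varphi_0,\dots,\varphi_{k-1}$; and
\item each of its variables is $p_V$ for an agent $V$ such that there is a proof, with code at most $k$, of $V(G)\leftrightarrow\varphi[G]$ or of $V(G)\leftrightarrow\varphi_j[G]$ for some $j<k$.
\end{itemize}
Let $\varphi_k$ be the least ready formula with code at most $k$. If there is none, let it be the first of $\Box\bot,\dots,\Box^{k+1}\bot$ that is inequivalent to all earlier entries. By Lemma \ref{probe}, no agent has two kinds. For each variable $p_V$ of $\varphi_k$ we have found that $V$ has some kind $j\le k$. Obtain $\psi_k$ from $\varphi_k$ by replacing each such $p_V$ by $p_j$.

Let $Y$ be modal. By induction on rank, its third parties have kinds. So at all late stages $\varphi^Y$ is ready, unless an equivalent formula has been listed. Each of the finitely many smaller formulas is listed at most once, so an equivalent of $\varphi^Y$ is eventually listed. This proves (a).

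By Lemma \ref{probe}, $Y$ has kind $k$ if and only if $\GL\vdash\varphi^Y\leftrightarrow\varphi_k$. Hence modal agents $Y$ and $Y'$ of the same kind satisfy $Y(Z)\sim\varphi_k[Z]\sim Y'(Z)$ for all $Z$. The other half of (b) is immediate from the definition of kind. For (c), replace each $p_V$ in $\varphi^Y\leftrightarrow\varphi_k$ by the variable indexed by the kind of $V$.
\end{proof}

An agent that is not modal may still have a kind, by imitating a modal agent against the probe. OptimalBot will have to guard against such impostors.

\section{An Optimal Agent}\label{optimalsection}

A modal agent comes with an explicit list of the third parties it consults. We can therefore state our principle directly, with no exception for exploitation.

\begin{definition}
An agent $X$ is \emph{optimal} if the following holds for every modal agent $Y$ and every equation \eqref{modal} for $Y$. Let $Z$ be a behavioral agent such that $Z(Y_i)\sim X(Y_i)$ for each third party $Y_i$ that is not behaviorally equivalent to $Y$. Then $Z$ earns no more against $Y$ than $X$ does.
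\end{definition}

If $Y$ has rank $0$, it responds to any agent $Z$ as it does to the constant agent that always plays the sentence $Z(Y)$. Constant agents are behavioral. So \emph{an optimal agent is a best response to every modal agent of rank $0$.}

\begin{theorem}\label{optimal}
There is an agent, OptimalBot ($\OB$), that is optimal, behavioral and unexploitable. Moreover:
\begin{enumerate}[(a)]
\item Any two agents obtained from the construction cooperate with each other, whatever probes, catalogues and plans they use.
\item Given a finite list of modal agents, each preceded by its third parties, $\OB$ can be chosen so that no behavioral agent has a lexicographically greater sequence of payoffs against that list.
\end{enumerate}
\end{theorem}

For example, the list $\DB,\PB$ yields an OptimalBot that cooperates mutually with PrudentBot.

\begin{proof}
Fix a catalogue as in Lemma \ref{catalogue}, beginning with the list in (b).

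\emph{The plan.} We read $p_k$ as our action against kind $k$, and $\psi_k$ as the reply. Use a coding in which the code of a modal formula is at least the index of each of its variables. Let $\chi_k$ be the formula with code $k-k_0$, or $\top$ if there is none.

We build $\GLS$-consistent formulas $\Theta_k$ in the variables $p_0,\dots,p_{k-1}$, starting from $\Theta_0=\top$. An outcome of the game is specified by truth values for $p_k$ and $\psi_k$. Among the outcomes that are $\GLS$-consistent with $\Theta_k$, let $o_k$ be the one that pays us most. To form $\Theta_{k+1}$, first conjoin the specification of $o_k$ to $\Theta_k$. Then conjoin $\chi_k$ if the result is consistent, and $\neg\chi_k$ otherwise.

The formulas accepted in this last step form a primitive recursive, maximal $\GLS$-consistent set $t$, which contains every $\Theta_k$. Take $H$ from Lemma \ref{realize}, and write $\theta_k=H(k)$. The truth values of $\theta_k$ and $\psi_k[H]$ then give the outcome $o_k$. Furthermore:
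\begin{equation}\label{best}
\begin{gathered}
\text{for every sentence $\eta$, the outcome given by}\\
\text{$\eta$ and $\psi_k(\theta_0,\dots,\theta_{k-1},\eta)$ pays us at most what $o_k$ pays.}
\end{gathered}
\end{equation}
This is because $\Theta_k(\theta_0,\dots,\theta_{k-1})$ is true, and a formula with a true instance is $\GLS$-consistent.

\emph{The agent.} Define
\begin{align*}
\Peer(y)&:=\triangle_{\Box\bot}\big(y(\FB)\wedge\neg y(\MB)\big),\\
\Kind(y,k)&:=\text{$k$ is least such that }y(G)\approx\varphi_k[G],\\
\Match(y,k)&:=\neg\Peer(y)\wedge\Kind(y,k)\wedge\Box\big(y(\OB)\leftrightarrow\psi_k[H]\big).
\end{align*}
Provably, at most one $k$ satisfies $\Match(y,k)$. The diagonal lemma gives an agent $\OB$ that provably obeys the following rule.

\begin{algorithm}[H]
\SetKwInOut{Input}{Input}
\Input{The code of an agent $Y$}
\eIf{$\Match(Y,k)$ \emph{for some} $k$}{
cooperate if and only if $H(k)$\;
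}{
cooperate if and only if $\Box Y(\OB)$\;
}
\caption{\texttt{OptimalBot (OB)}}
\end{algorithm}

\emph{Step 1: $\OB$ is behavioral.} Let $Y$ and $Y'$ be behaviorally equivalent. By Lemma \ref{triangle}(b), $\PA$ proves that $\Peer$ and $\Kind(\cdot,k)$ agree on them, for all $k$. Since $Y(\OB)\sim Y'(\OB)$, it proves the same for the two boxed conditions. Hence $\OB(Y)\sim\OB(Y')$.

\emph{Step 2: if $Y$ is modal of kind $k$, then $\OB(Y)\sim\theta_k$ and $Y(\OB)\sim\psi_k[H]$.} We use induction on rank. Under the assumption $\Box\bot$, every box is true, so a fully modalized formula has a fixed truth value. Thus $\PA\vdash\Box\bot\to(Y(\FB)\leftrightarrow Y(\MB))$, and Lemma \ref{triangle}(a) gives $\PA\vdash\neg\Peer(Y)$. Parts (b) and (c) of that lemma give $\PA\vdash\Kind(Y,k)$. Writing $\delta$ for the sentence $\OB(Y)\leftrightarrow\theta_k$, we therefore have
\begin{equation}\label{check}
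\PA\vdash\Box\big(Y(\OB)\leftrightarrow\psi_k[H]\big)\to\delta.
\end{equation}
By the induction hypothesis, $Y(\OB)\sim\varphi(\OB(Y),\theta_{k_1},\dots,\theta_{k_n})$. By \eqref{subst} and Lemma \ref{catalogue}(c),
\begin{equation}\label{reply}
\PA\vdash\Box\delta\to\big(Y(\OB)\leftrightarrow\psi_k[H]\big).
\end{equation}
Apply $\Box$ to \eqref{reply}, and use $\Box\delta\to\Box\Box\delta$ and \eqref{check}. We obtain $\PA\vdash\Box\delta\to\delta$. L\"ob's Theorem gives $\PA\vdash\delta$, and \eqref{reply} gives the second claim.

\emph{Step 3: $\OB$ is optimal.} Let $Y$ be modal of kind $k$. By Step 2, the outcome against $Y$ is $o_k$. Let $Z$ be a competitor as in the definition, and put $\eta=Z(Y)$. A third party $Y_i$ of kind $k$ is behaviorally equivalent to $Y$, so $Z(Y_i)\sim\eta$. For any other third party, $Z(Y_i)\sim\OB(Y_i)\sim\theta_{k_i}$. By Lemma \ref{catalogue}(c), $Y(Z)\sim\psi_k(\theta_0,\dots,\theta_{k-1},\eta)$. Now apply \eqref{best}.

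\emph{Step 4: $\OB$ is unexploitable.} Let $Y$ be any agent. If $\Match(Y,k)$ is true for some $k$, then by soundness the outcome is $o_k$, even if $Y$ is an impostor. Taking $\eta=\bot$ in \eqref{best} shows that $o_k$ pays at least $P$. If there is no such $k$, then $\OB$ cooperates only when $Y$ provably does.

\emph{Step 5: proof of (a).} Every optimal agent $X$ must obtain cooperation from both $\FB$ and $\MB$, since $\CB$ earns $R$ against the first and $\DB$ earns $T$ against the second. By the definitions of those two agents,
\begin{equation}\label{peer}
\PA\vdash X(\FB)\wedge\neg X(\MB).
\end{equation}
So $\PA\vdash\Peer(X)$, and hence $\OB(X)\sim\Box X(\OB)$. In other words, $\OB$ follows FairBot's rule against every optimal agent. For two OptimalBots, the sentence $\sigma$ asserting their mutual cooperation therefore satisfies $\PA\vdash\Box\sigma\to\sigma$, and L\"ob's Theorem applies.

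\emph{Step 6: proof of (b).} Let $Z$ be behavioral. For $j<k_0$, let $\eta_j=Z(Y)$, where $Y$ is a listed agent of kind $j$. By Lemma \ref{catalogue}, every listed $Y$ of kind $j$ satisfies $Z(Y)\sim\eta_j$ and $Y(Z)\sim\psi_j(\eta_0,\dots,\eta_j)$. Suppose $Z$ ties with $\OB$ against the kinds below $j$. Payoffs determine outcomes, and $\Theta_j$ only specifies those outcomes, so $\Theta_j(\eta_0,\dots,\eta_{j-1})$ is true. Hence the outcome of $Z$ against kind $j$ was among the candidates for $o_j$, and pays no more.
\end{proof}

\begin{remark}
Although $\OB$ is not a program, its action against a modal agent $Y$ can be computed from the code of $Y$. One searches for a proof that $Y$ has some kind $k$, and then computes $o_k$.
\end{remark}

Optimality now selects among the equilibria. The selection also applies to mixed and correlated equilibria, and degrades gradually with approximation.

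\begin{theorem}\label{equilibrium}
There are program equilibria consisting of optimal agents, and all of them yield mutual cooperation.

More generally, suppose $\gamma:=2R-\max(T+S,2P)$ is positive. Let a pair of optimal agents be drawn from a joint distribution under which neither player would gain more than $\varepsilon$ in expectation by always submitting FairBot instead. Then mutual cooperation occurs with probability at least $1-2\varepsilon/\gamma$.
\end{theorem}

\begin{proof}
Two OptimalBots earn $R$ each, and nobody earns more than $R$ against an unexploitable agent. So they are in equilibrium.

By \eqref{peer}, FairBot earns $R$ against every optimal agent. In an equilibrium of optimal agents both players must therefore earn at least $R$, which requires mutual cooperation. In the general case, the expected total payoff is at least $2R-2\varepsilon$, while every other outcome has total payoff at most $2R-\gamma$.
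\end{proof}

\section{Other Games}\label{othergames}

Consider a two-player game with finite action sets $A_1,A_2$, each with at least two elements. Assume that it has \emph{no ties}, meaning that each payoff function $u_i$ is injective on $A_1\times A_2$. We write $j$ for the player other than $i$.

Fix $d$, and encode each player's actions by a surjection from $d$-tuples of truth values onto $A_i$. An agent is now a $d$-tuple of formulas, so that $X(Y)$ is a $d$-tuple of sentences. A modal agent is given by a $d$-tuple of fully modalized formulas. Equivalences are read coordinatewise, and optimality is defined for each player as before.

Let $m_i=\min_{a_j}\max_{a_i}u_i(a_i,a_j)$, and fix an action of player $j$ that attains the minimum. We call this action the \emph{punishment} of $i$. An outcome $a$ is \emph{individually rational} if $u_i(a)\ge m_i$ for both players. An individually rational outcome is \emph{greatest} if both players weakly prefer it to every individually rational outcome.

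\begin{theorem}\label{games}
Each player has an optimal behavioral agent. A program equilibrium of optimal agents exists if and only if there is a greatest individually rational outcome. In that case every such equilibrium yields this outcome.
\end{theorem}

\begin{proof}
For an outcome $b$, say that player $i$ \emph{offers} $b$ by following this rule: play $b_i$ if the opponent provably plays $b_j$ against me, and otherwise punish. An agent that always follows this rule is modal of rank $0$.

\emph{Optimal agents.} Lemmas \ref{realize}--\ref{triangle} do not mention the game. In Lemma \ref{catalogue} and in the plan, give each agent and each kind a block of $d$ variables in place of one variable. The probe becomes the tuple $(G(dz),\dots,G(dz+d-1))$, and $\theta_k$ becomes the corresponding tuple for $H$. The $\varphi_k$ and $\psi_k$ become tuples, and $\approx$ is applied coordinatewise. The outcome $o_k$ is the best consistent pair of actions. The proofs of Lemma \ref{catalogue} and \eqref{best} are unchanged. In the second branch of the algorithm, let the agent offer some fixed outcome.

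It remains to replace the test $\Peer$ by which player $j$ recognizes the optimal agents of player $i$. Let $(a_i,a_j)$ be the favorite outcome of player $i$. Let $Y^+$ be the rank-$0$ agent that plays $a_j$ against $Z$ if $\PA\vdash\Box\bot\to Z(Y^+)_1$, and a fixed different action otherwise. Here the subscript denotes the first coordinate. Define $Y^-$ likewise, using $\neg Z(Y^-)_1$.

Player $i$ can obtain the favorite outcome against either agent. It suffices to play a tuple that has the required first coordinate if $\Box\bot$, and encodes $a_i$ otherwise. So every optimal $X$ obtains it, and
\[
\PA\vdash\Box\bot\to X(Y^+)_1\wedge\neg X(Y^-)_1.
\]
For a modal $X$, on the other hand, $\PA+\Box\bot$ refutes this conjunction. Use it in place of $y(\FB)\wedge\neg y(\MB)$ in $\Peer$. Steps 1--3 now apply unchanged, and give an optimal behavioral agent. As in Step 5, this agent provably takes its second branch against every optimal agent of the other player.

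\emph{Sufficiency.} Let $a^*$ be the greatest individually rational outcome, and let both OptimalBots offer $a^*$ in their second branch. By L\"ob's Theorem they play $a^*$ against each other.

Let player $j$ deviate to an arbitrary agent. If the OptimalBot of player $i$ takes its second branch, then either the outcome is $a^*$, or $j$ is punished and earns at most $m_j\le u_j(a^*)$. If it takes its first branch, the outcome is some $o_k$. The diagonal lemma gives a tuple $\eta$ that encodes a best reply to the action encoded by $\psi_k(\theta_0,\dots,\theta_{k-1},\eta)$. So $u_i(o_k)\ge m_i$ by \eqref{best}. If $u_j(o_k)>u_j(a^*)$, then $o_k$ would be individually rational, contradicting the choice of $a^*$. Thus the deviation does not pay.

\emph{Necessity.} Let optimal agents $X_1,X_2$ be in equilibrium, with outcome $a$. By the diagonal lemma, player $i$ has a constant agent $Z$ that plays a best reply to $X_j(Z)$. It earns at least $m_i$, so $a$ is individually rational.

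Let $b$ be any individually rational outcome, and suppose player $i$ deviates to the agent that always offers $b$. Player $j$ can earn $u_j(b)$ against this agent by always playing $b_j$. Every possible outcome other than $b$ is a punishment, and pays $j$ at most $m_j\le u_j(b)$. Since $X_j$ is a best response and there are no ties, the outcome is $b$. The deviation cannot pay, so $u_i(a)\ge u_i(b)$. This holds for both players and every $b$, so $a$ is greatest.
\end{proof}

The Prisoner's Dilemma and the Stag Hunt have a greatest individually rational outcome. Chicken and the Battle of the Sexes do not. In those games there is something to bargain over, and an agent that best responds to every commitment can be made to concede.

\section{The Limits of Optimality}\label{limits}

We return to the Prisoner's Dilemma, and show that Theorems \ref{optimal} and \ref{equilibrium} cannot be strengthened in several natural ways. TrollBot already shows that the condition on third parties cannot be omitted \cite{BCFHLY}.

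\paragraph{The optimal agent cannot be modal.} No modal agent satisfies \eqref{peer}, as we saw in Step 2; this is essentially the obstacle of \cite{LaVictoire}. In fact a single opponent suffices. Let
\[
Y(z)\leftrightarrow\neg\Box(\Box\bot\to z(Y))\wedge\neg\Box(\Box\bot\to\neg z(Y)).
\]
The theory $\PA+\Box\bot$ decides every action of a modal agent, so $Y$ defects against all modal agents. But $G(0)$ is false and is undecided in that theory, by Lemma \ref{probe}. So $T$ is attainable against $Y$, and every optimal agent attains it.

\paragraph{The opponents cannot be allowed an arithmetical parameter.} Given any $X$, let
\[
Y(z)\leftrightarrow\Box\big(z(Y)\leftrightarrow\neg X(Y)\big),
\]
following the idea of \cite{FallensteinEvil}. This opponent is behavioral and consults no third party. It defects against $X$, but cooperates with the constant agent $\neg X(Y)$. So $X$ is not a best response to it.

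\paragraph{The opponents cannot consult each other in a circle.} Let
\[
Y_1(z)\leftrightarrow\Box\big(z(Y_1)\leftrightarrow z(Y_2)\big),\qquad
Y_2(z)\leftrightarrow\Box\big(z(Y_1)\leftrightarrow\neg z(Y_2)\big).
\]
Given any $X$, at least one of these defects against it. If $Y_1$ does, then the constant agent $X(Y_2)$ agrees with $X$ at $Y_2$ and earns more against $Y_1$. If $Y_2$ does, let $Z(y)$ be $X(Y_1)\leftrightarrow(y(G)\approx Y_1(G))$. By Lemma \ref{triangle}, $Z$ is behavioral, $Z(Y_1)\sim X(Y_1)$ and $Z(Y_2)\sim\neg X(Y_1)$. So $Z$ agrees with $X$ at $Y_1$ and earns more against $Y_2$.

\paragraph{Theorem \ref{equilibrium} needs its equilibrium hypothesis.} Change the second branch of OptimalBot to unconditional defection. Steps 1--4 still hold, but the resulting agent defects against itself.

\medskip
The two criteria of this paper are thus complementary. Against modal opponents, an agent can take every available gain, and cooperation follows in equilibrium. Against all extensional programs, it must forgo some exploitation, and cooperation then follows from each program's rationality alone. Neither result is yet a statement about practical agents, since both rely on exact source code and unbounded reasoning.

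\section{Open Problems}\label{open}

\begin{itemize}
\item Is there a version of Theorem \ref{cooperate} for programs with explicit resource bounds? Its proof uses only two special opponents for each player, so one might hope for a quantitative statement.
\item Does Theorem \ref{cooperate} survive if we require no regret only against opponents that are unexploitable outright? The opponent $W$ of Lemma \ref{promise} need not be one.
\item In games with no greatest individually rational outcome, is there a weakening of optimality that lets an agent refuse some commitments, but still forces efficiency?
\item What replaces Theorem \ref{games} when there are three or more players?
\end{itemize}

\end{document}
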